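\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KKK}{K_{\lambda,\lambda,\lambda}}
\newcommand{\res}[1]{\langle #1\rangle}
\DeclareMathOperator{\rs}{rs}

\title{An existence threshold for Neumaier graphs with nexus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Neumaier graph with valency $k$ and a $1$-regular clique of size $s$ has parameters $(s(k-s+2),k,s-2;1,s)$. For $k\geq 17s$ we determine, up to a constant factor in $s$, which feasible parameter sets of this form belong to a strictly Neumaier graph. The threshold is $s\asymp k^2/\rs(k)$, where $\rs$ is the Ruzsa--Szemer\'edi function: above it every feasible set occurs, and below it none does. Consequently, almost all feasible parameter sets with nexus one are realised, but only finitely many for each $s$. We also show that the construction of Abiad, Castryck, De Boeck, Koolen and Zeijlemaker gives infinitely many strictly Neumaier graphs for every prime $q\geq5$.
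\end{abstract}

\section{Introduction}

A non-empty regular graph is \emph{edge-regular} if all of its edges lie in equally many triangles. A clique is \emph{regular}, with \emph{nexus} $e>0$, if each vertex not in the clique has exactly $e$ neighbours in it. Non-complete edge-regular graphs with a regular clique are known as \emph{Neumaier graphs}, and those that fail to be strongly regular as \emph{strictly Neumaier graphs}.

Neumaier \cite{N} asked in 1981 whether strictly Neumaier graphs exist. The first examples, all with $e=1$, are due to Greaves and Koolen \cite{GK1,GK2}, and their method was generalised in \cite{EGKM}. Abiad, Castryck, De Boeck, Koolen and Zeijlemaker \cite{ACDKZ} applied it to circulant graphs of order $pq$. With Jacobi sums they found infinitely many suitable primes $p$ when $q=5$, and when all prime factors of $q$ are $1$ modulo $6$. Further examples with $e=1$ come from cyclotomy \cite{GT1}, from relative difference sets \cite{EGRZ} and from finite rings \cite{ACDKV}. For larger nexus see \cite{EGP,EGRZ,GT2}, and for non-existence results see \cite{ACDKZ,ADZ}. The infinite families in these papers are algebraic, and their parameters have a special arithmetic form. For instance, in \cite{ACDKZ} the number $k-s+2$ is prime and $s$ is dictated by Jacobi sums, where $k$ is the valency and $s$ is the size of a regular clique.

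In this paper we show that for $e=1$, over a range that is best possible up to constants, the standard divisibility conditions are the only arithmetic restrictions. Let $\rs(n)$ be the largest number of triangles in an $n$-vertex graph in which every edge lies in exactly one triangle. We find absolute constants $c_0,C>0$ with the following properties.
\begin{itemize}
\item If $4\leq s<c_0k^2/\rs(k)$, then there is no Neumaier graph with nexus one, valency $k$ and clique size $s$ (Theorem \ref{th:non} in Section \ref{sec:non}).
\item If $Ck^2/\rs(k)\leq s\leq k/17$ and the divisibility conditions hold, then there is a strictly Neumaier graph with these parameters (Theorem \ref{th:main} in Section \ref{sec:new}).
\end{itemize}
The inequality $s\leq(k+1)/2$ is necessary, so the upper limit on $s$ also has the right order. In Section \ref{sec:par} we deduce that all feasible parameter sets with $17s\leq k\leq s^{c\log s}$ occur, for some $c>0$, and that these form almost all feasible sets with nexus one. They include all but finitely many of the parameter sets in the infinite families of \cite{ACDKZ} with $q>7$. In the same section a separate, short argument settles for prime $q$ the question from \cite{ACDKZ} of which $q$ can be used in the circulant construction.

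Our existence proof first builds a graph with nearly the right degrees and then corrects it, a strategy familiar from design theory. Edge-regular graphs with prescribed valency and number of triangles per edge were studied in \cite{CSV}. Here the number of vertices and a large clique are prescribed as well.

\section{Preliminaries}

All graphs are finite and simple. We write $G\times H$ for the tensor product and $G\vee H$ for the join. A Neumaier graph has parameters $(v,k,\lambda;e,s)$ if it is $k$-regular on $v$ vertices, each edge lies in $\lambda$ triangles, and it has a regular clique of size $s$ with nexus $e$. For $e=1$ the standard necessary conditions read as follows.

\begin{theorem}[{see \cite[Section 2]{ACDKZ}}]\label{th:nec}
A Neumaier graph with parameters $(v,k,\lambda;1,s)$ satisfies $k\geq 2s-2$ and
\begin{equation}\label{eq:nec}
\lambda=s-2,\qquad v=s(k-s+2),\qquad 2\mid k\lambda,\qquad 3\mid vk\lambda .
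\end{equation}
If it is strictly Neumaier, then $s\geq4$ and $k\geq 2s-1$.
\end{theorem}

We call $(v,k,\lambda;1,s)$ \emph{feasible} if $s\geq4$, $k\geq2s-1$ and \eqref{eq:nec} holds. In that case $vk$ is even.

A \emph{$\lambda$-graph} is a graph in which every edge lies in exactly $\lambda$ triangles. It need not be regular and may have isolated vertices. Counting triangles shows that in a $\lambda$-graph $G$ every $\lambda\deg(x)$ is even and $3\mid\lambda|E(G)|$. The union of any set of triangles of a $1$-graph is a $1$-graph with exactly those triangles. Clearly $\rs(n)$ is non-decreasing and at most $n^2/6$. The lower bound in the next theorem rests on Behrend's construction \cite{B}.

\begin{theorem}[Ruzsa and Szemer\'edi \cite{RS}]\label{th:rs}
We have $n^2\exp(-O(\sqrt{\log n}))\leq\rs(n)=o(n^2)$.
\end{theorem}

Two graphs on $n$ vertices \emph{pack} if they have edge-disjoint copies in $K_n$.

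\begin{theorem}[Sauer and Spencer \cite{SS}]\label{th:ss}
Two graphs on $n$ vertices with maximum degrees $\Delta_1$ and $\Delta_2$ pack if $2\Delta_1\Delta_2<n$.
\end{theorem}

Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are always absolute.

\section{Nonexistence results for Neumaier graphs with nexus one}\label{sec:non}

The next proof is the standard sampling argument that relates graphs with few triangles on each edge to the Ruzsa--Szemer\'edi problem; see \cite{FL} for background.

\begin{theorem}\label{th:non}
If there is a Neumaier graph with parameters $(v,k,\lambda;1,s)$ and $s\geq4$, then
\[
s\geq\frac{k^2}{10368\,\rs(k)}.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{th:nec} we have $v\geq sk/2$, $\lambda\geq s/2$ and $n:=\lceil v/(6s)\rceil+2\leq k$. Let $U$ be a uniformly random set of $n$ vertices. A given triangle lies in $U$ with probability at least $(6s)^{-3}$. Conditionally on this, it shares an edge with another triangle in $U$ with probability at most
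\[
3(\lambda-1)\frac{n-3}{v-3}\leq\frac{(s-3)v}{2s(v-3)}\leq\frac12 .
\]
The triangles in $U$ that share no edge with another triangle in $U$ form a $1$-graph. The whole graph has $vk\lambda/6$ triangles, so taking expectations gives
\[
\rs(k)\geq\frac{vk\lambda}{12(6s)^3}\geq\frac{k^2}{10368\,s}.\qedhere
\]
\end{proof}

Together with Theorem \ref{th:rs}, this excludes all but finitely many feasible sets for each $s$.

\begin{corollary}
For each $s\geq4$ there are only finitely many Neumaier graphs with a $1$-regular clique of size $s$.
\end{corollary}

\section{A new construction of strictly Neumaier graphs}\label{sec:new}

Throughout this section $\lambda\geq2$ and $s=\lambda+2$.

\subsection{Building blocks}

Vertex sets $U_1,\dots,U_h$ of a graph $G$ are \emph{separated} if each is a coclique and any two of them are at distance at least $3$.

\begin{lemma}\label{lem:glue}
Let $U_1,\dots,U_h$ be separated in a $\lambda$-graph $G$, and let $H$ be a $\lambda$-graph on $\bigcup U_j$ in which each $U_j$ is a coclique. Then $G$ and $H$ are edge-disjoint and $G\cup H$ is a $\lambda$-graph.
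\end{lemma}
\begin{proof}
The set $\bigcup U_j$ is a coclique of $G$. So the graphs are edge-disjoint, and no triangle has exactly two edges in $H$. A triangle with exactly one edge in $H$ would give a path of length $2$ in $G$ between two different sets $U_j$. Hence each triangle lies in $G$ or in $H$.
\end{proof}

Several vertex-disjoint graphs $H$ as in the lemma can be added at once. Indeed, adding one of them creates no path of length at most $2$ between vertices of another.

The first block lets us choose the degree of $\lambda$ vertices freely, while all other degrees are multiples of $2\lambda$.

\begin{lemma}\label{lem:join}
Let $m>3\lambda$, with $m\lambda$ even. There is a triangle-free $\lambda$-regular graph $B_m$ on $m$ vertices with a proper $3$-colouring whose classes differ in size by at most one. The join $H_m=\overline{K_\lambda}\vee B_m$ is a $\lambda$-graph.
\end{lemma}
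\begin{proof}
Take the integers $z$ with $|z-m/2|\leq\lambda/2$, omitting $m/2$ if $m$ and $\lambda$ are both even. These $\lambda$ integers form a symmetric subset of $\Z/m\Z$; let $B_m$ be its Cayley graph. They lie strictly between $m/3$ and $2m/3$. Hence $B_m$ has no triangles, and any $\lceil m/3\rceil$ consecutive residues form a coclique. The last assertion is immediate.
\end{proof}

We call $\overline{K_\lambda}$ the \emph{top} and $B_m$ the \emph{bottom} of $H_m$. Their vertices have degrees $m$ and $2\lambda$, respectively. The remaining blocks adjust the number of edges.

\begin{lemma}\label{lem:count}
Let $E$ be an integer with $3\mid\lambda E$. There is a list of at most $s$ $\lambda$-graphs, with $E'$ edges in total, such that $2(E-E')=3\lambda\sigma$ for an integer $\sigma$ with $\lambda\sigma$ even. Each graph in the list has at most $3s$ vertices, maximum degree at most $2s$, and a proper colouring with at most five classes, each of size at most $s$. At most three different degrees occur in the list.
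\end{lemma}
\begin{proof}
If $3\nmid E$, then $\lambda=3h$ for some $h$. The $\lambda$-graphs $K_{h,h,h,h,h}$ and $K_5\times K_{h+2}$ have $10h^2$ and $10(h+1)(h+2)$ edges, and one of these numbers is prime to $3$. After using at most two copies of that graph, we may assume that $3\mid E$.

If $\lambda$ is odd, we need $E'\equiv E\pmod{3\lambda}$. The $\lambda$-graph $K_3\times K_{\lambda+2}$ has $3(\lambda+1)(\lambda+2)\equiv6\pmod{3\lambda}$ edges, so fewer than $\lambda$ copies suffice.

If $\lambda$ is even, we need $E'\equiv E\pmod{3\lambda/2}$. Put $g=\lambda/2+1$. The graph $K_3\times K_g$ is $\lambda$-regular with $g-2$ triangles on each edge, so $\overline{K_g}\vee(K_3\times K_g)$ is a $\lambda$-graph. It has $3g(2g-1)\equiv3\pmod{3\lambda/2}$ edges, and again fewer than $\lambda$ copies suffice. The other assertions hold by inspection.
\end{proof}

\subsection{Nearly regular $\lambda$-graphs of large degree}

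We now turn an extremal $1$-graph, which may be very irregular, into a nearly regular $\lambda$-graph on a prescribed vertex set.

\begin{lemma}\label{lem:bulk}
For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ with the following property. Suppose that $k\geq24\lambda$ and $\lambda\rs(k)\geq C_\varepsilon k^2$. Let $U_0,U_1,U_2$ be disjoint sets of size at least $\varepsilon k\lambda$, whose sizes differ by at most $\lambda$. Then there is a tripartite $\lambda$-graph with parts $U_0,U_1,U_2$ that is an edge-disjoint union of copies of $\KKK$ and has all its degrees in $[k-24\lambda,k-18\lambda]$.
\end{lemma}
\begin{proof}
Since $\lambda\geq6C_\varepsilon$, we may assume that $\lambda$ is large in terms of $\varepsilon$. Put
\[
n=\min_j\lfloor|U_j|/3\rfloor\geq\frac{\varepsilon k\lambda}{4},\qquad b=\Bigl\lceil\frac k\lambda\Bigr\rceil,\qquad T=\Bigl\lfloor\frac{(k-21\lambda)n}{4\lambda^2}\Bigr\rfloor\geq\frac{\varepsilon k^2}{200\lambda}.
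\]
We first construct a tripartite $1$-graph $R$ with exactly $T$ triangles, in which each vertex lies in at least $b$ triangles.

Let $\delta=10^{-4}\varepsilon$. In a $1$-graph with $k$ vertices and $\rs(k)$ triangles choose three random disjoint sets of size $\lceil\delta k\rceil$. Together they have at most $6\delta k$ vertices, and for some choice at least $6\delta^3\rs(k)$ triangles meet all three. If $C_\varepsilon\geq4/\delta^2$, the number of these triangles is at least $2b$ times the number of vertices they cover. Take a minimal non-empty subfamily with this property, say with $T_0$ triangles covering $n_0$ vertices. By minimality $T_0=2bn_0$, and each covered vertex lies in more than $2b$ of its triangles. In particular $T_0\leq24\delta k^2/\lambda\leq T$.

Mark $b$ of these triangles at each covered vertex, so at most $T_0/2$ in all. By deleting unmarked triangles we can reach any number of triangles in $[T_0/2,T_0]$, keeping at least $b$ at each vertex. As $T$ is a sum of integers from this interval, a disjoint union of such graphs gives $R$. Call its three colours $0,1,2$.

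Next split each $U_j$ into three sets with sizes in $[n,n+\lambda]$. Arrange the nine sets in a $3\times3$ array so that each \emph{line} (row or column) contains one subset of each $U_j$. Take one copy of $R$ for each of the six lines.

Let $Z\subseteq U_j$ be an entry, and identify it with $\Z/|Z|\Z$. In each of the two copies of $R$ belonging to the lines through $Z$, group the triangles into \emph{runs} according to their vertex of colour $j$. Order these $2T$ triangles cyclically, run by run, so that runs of the two copies alternate. Give the $h$-th triangle the \emph{window} in $Z$ formed by the $\lambda$ integers in
\[
\Bigl[\frac{h|Z|}{2T},\ \frac{h|Z|}{2T}+\lambda\Bigr).
\]
Each triangle now has three windows, and we place a $\KKK$ on them.

The windows containing a given $z\in Z$ are consecutive, and their number $w(z)$ differs from $2T\lambda/|Z|$ by at most $1$. Moreover
\[
0\leq k-21\lambda-\frac{4\lambda^2T}{|Z|}\leq\frac{k\lambda+4\lambda^2}{n}\leq\lambda,
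\]
so $2\lambda w(z)\in[k-24\lambda,k-18\lambda]$. In particular $w(z)<b$, and hence the windows containing $z$ come from at most one run of each copy.

For a fixed line, sending $z$ to the vertex of $R$ that defines this run is therefore a homomorphism from the graph placed on that line to $R$. It maps each $\KKK$ onto its own triangle. As $R$ is a $1$-graph, the copies of $\KKK$ on the line are edge-disjoint, and every triangle on the line lies in one of them. Finally, two entries of the array share at most one line, and three pairwise collinear entries lie on a common line. So the union over all lines is a $\lambda$-graph, in which $z$ has degree $2\lambda w(z)$.
\end{proof}

\subsection{Correcting the degrees}

For an integer $z$, let $\res z$ be the integer in $(3\lambda,5\lambda]$ that is congruent to $z$ modulo $2\lambda$.

\begin{proposition}\label{prop:complete}
There is an absolute constant $\eta>0$ such that the following holds for every positive integer $L$ and all $\lambda\geq\lambda_0(L)$. Let $G$ be a $\lambda$-graph, let $X$ be a set of at least $\lambda^2$ of its vertices, and let $d:X\to\Z$. Suppose that
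\begin{enumerate}[label=(\roman*)]
\item $X$ is partitioned into at most $L$ cocliques, called zones, on each of which $d$ is constant, and the zones at distance at most $2$ from any given zone together have at most $\eta|X|$ vertices;
\item $5\lambda<d(x)\leq24\lambda$ for all $x\in X$, and $d(x)>15\lambda$ on at least a third of $X$;
\item $\sum_{x\in X}\bigl(d(x)-3\res{d(x)}\bigr)\geq\lambda|X|/2$;
\item $\sum_{x\in X}d(x)=3\lambda\sigma$ for an integer $\sigma$, and $\lambda\sigma$ and all $\lambda d(x)$ are even.
\end{enumerate}
Then $G$ extends to a $\lambda$-graph by adding edges inside $X$, exactly $d(x)$ of them at each $x\in X$.
\end{proposition}
\begin{proof}
We take $\eta$ small compared with the absolute constants below, and then $\lambda$ large. Put $M=|X|/\lambda\geq\lambda$. Cut each zone into \emph{cells}, namely \emph{full} cells of size $\lambda$ and at most one smaller \emph{short} cell. Write $d(Q)$ for the value of $d$ on a cell $Q$. A full cell is \emph{rich} if $d(Q)>15\lambda$. There are at least $M/4$ rich cells.

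We will designate certain subsets of $X$: tops, slots, and the vertex sets of the blocks that we add. Each designated set will meet $O(1)$ cells, and each cell will meet $O(1)$ designated sets. Two cells are \emph{linked} if they meet a common set designated so far. They are \emph{near} if they are equal, linked, or at distance at most $2$ in the current graph. At all times
\begin{equation}\label{eq:room}
\text{each cell is near to $O(\eta M)$ cells.}
\end{equation}
Indeed, by (i) at most $\eta M+L\leq2\eta M$ cells lie within distance $2$ of a given cell in $G$. Every added edge joins linked cells, and each cell is linked to $O(1)$ cells. This also bounds the number of cells reached by a path of length at most $2$ that uses an added edge.

A new edge will never join two cells that were near when its block was chosen. So cells, tops and slots, which start as cocliques, remain cocliques.

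\medskip\noindent\emph{Step 1: choosing the tops.}
We select cocliques $A$ of size $\lambda$, called tops, with labels $m_A\in(3\lambda,5\lambda]$. The \emph{residual} of $x$ is $d(x)-\sum_{A\ni x}m_A$, summed over the tops selected so far. We say that $x$ is \emph{settled} if its residual is divisible by $2\lambda$. By (iv), all labels below have $\lambda m_A$ even.

First make a rich cell $Q^*$ a top, with label $\res{\sigma-\sum_Q d(Q)}$, where $Q$ runs over all other full cells. Declare $Q^*$ and the short cells \emph{open}. An open set will always lie in one cell and have constant residual.

Two disjoint open sets $S_1,S_2$ of equal size, with residuals $d_1,d_2$, can be \emph{merged} as follows. Choose a rich cell $Q$, not used before, that is not near their cells. Write $Q=S\cup R$ with $|S|=|S_1|$ and $|R|=\lambda-|S_1|$. Select the tops
\[
S_1\cup R,\quad S_2\cup R,\quad Q,\qquad\text{with labels}\qquad\res{d_1},\quad\res{d_2},\quad\res{d(Q)-d_1-d_2}.
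\]
This settles $S_1$, $S_2$ and $R$. The set $S$ replaces $S_1$ and $S_2$ as an open set.

While some open set has more than one element, split it into two open sets of equal size and possibly an open singleton, and merge the two halves. Then merge open singletons in pairs until only one is left. This takes $O(L\log\lambda)$ merges, so by \eqref{eq:room} a cell $Q$ is always available. Finally, make every unused full cell $Q$ a top with label $\res{d(Q)}$. Each top meets at most two cells, and each cell meets at most six tops.

The three labels of a merge add up to $d(Q)$ modulo $2\lambda$. By the choice of the first label,
\begin{equation}\label{eq:sigma}
\sum_A m_A\equiv\sigma\pmod{2\lambda}.
\end{equation}
The residuals therefore have sum $3\lambda\sigma-\lambda\sum m_A\equiv0\pmod{2\lambda}$, so the last open vertex is settled too. A vertex lies in at most three tops, and in at most one unless its cell is rich. Hence, by (ii), each $x$ has residual $2\lambda t(x)$ for an integer $t(x)$ with $1\leq t(x)\leq12$.

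Put $t(x)$ \emph{tokens} on $x$. Using $x$ in a bottom or in a $\KKK$ raises its degree by $2\lambda$ and costs one token. After every top $A$ has received a bottom of size $m_A$, the number of tokens left will be
\begin{equation}\label{eq:tokens}
\sum_x t(x)-\sum_A m_A=\frac32\Bigl(\sigma-\sum_A m_A\Bigr).
\end{equation}
By \eqref{eq:sigma} this is $3\lambda w$ for an integer $w$. Also $\lambda\sum m_A\leq\sum_x\res{d(x)}+O(L\lambda^2\log\lambda)$. So (iii) shows that \eqref{eq:tokens} is at least $|X|/4-O(L\lambda\log\lambda)\geq\lambda M/5$.

\medskip\noindent\emph{Step 2: adding the bottoms.}
We treat the tops one at a time. Call a cell \emph{stocked} if it currently has at least $\lambda/10$ tokens. At least $\lambda M/5$ tokens are always present and a cell has at most $12\lambda$, so $\Omega(M)$ cells are stocked. In each of them at least $\lambda/120$ vertices carry a token.

Given a top $A$, use \eqref{eq:room} to choose $900$ stocked cells, none near another or near a cell meeting $A$. The three colour classes of $B_{m_A}$ have sizes between $\lambda$ and $2\lambda$. Form each class from $300$ of the chosen cells, taking almost equally many token-carrying vertices from each. The top and the three classes are separated, so Lemma \ref{lem:glue} lets us add $H_{m_A}$.

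Each chosen cell loses between $\lambda/400$ and $\lambda/120$ tokens. Hence a cell is chosen $O(1)$ times, and at the end of this step every full cell still has at least $\lambda/11$ tokens.

\medskip\noindent\emph{Step 3: using the remaining tokens.}
Join two cells if they are near or both short. By \eqref{eq:room} and Theorem \ref{th:ss}, this graph packs with the $299$th power of a path. So the cells can be ordered in such a way that among any $300$ consecutive ones no two are near and at most one is short.

List the $3\lambda w$ remaining tokens cell by cell in this order, keeping the tokens of each vertex together. Cut the list into batches, each of length $h\lambda$ for some integer $h$ with $12\leq h<24$, and deal each batch cyclically into $h$ \emph{slots}. Since $t(x)\leq12$, a slot consists of $\lambda$ distinct vertices. Since full cells have at least $\lambda/11$ tokens, a batch lies within $300$ consecutive cells, so slots are cocliques. A cell meets at most two batches, hence $O(1)$ slots.

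There are $3w=\Omega(M)$ slots, and each intersects $O(1)$ others. Packing their intersection graph with $wK_3$, we group them into triples of disjoint slots. Next we pack the intersection graph of these triples with a union of $O(1)$ cliques of almost equal size. This divides the slots into $O(1)$ \emph{rounds}. A round consists of pairwise disjoint slots, whose number is $\Omega(M)$ and divisible by $3$.

Treat the rounds in turn. At the start of a round, join two of its slots if some cell meeting one is near some cell meeting the other. This graph has maximum degree $O(\eta M)$, so it packs with a disjoint union of triangles. Thus the round can be regrouped into separated triples of slots, and by Lemma \ref{lem:glue} we can add a $\KKK$ on each. After the last round no token is left, so each $x$ has received exactly $d(x)$ edges.
\end{proof}

\subsection{The existence theorem}

We can now prove our main result.

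\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that every feasible parameter set $(v,k,\lambda;1,s)$ with
\[
C\,\frac{k^2}{\rs(k)}\leq s\leq\frac{k}{17}
\]
belongs to a strictly Neumaier graph.
\end{theorem}
\begin{proof}
Let $P\geq200$ be an integer that is large in terms of $\eta$, and let $C$ be large in terms of $P$. Note that $s\geq6C$. Put $r=k-s+1>16s$; then $r\lambda$ is even. We construct $\lambda$-graphs $G_0\subseteq G_1\subseteq G_2$ on $v=s+sr$ vertices, and then apply Proposition \ref{prop:complete}.

\medskip\noindent\emph{Step 1: the clique.}
Write $r=6\lambda j+m_0$ with $3\lambda<m_0\leq9\lambda$, so that $j\geq2$. Let $F$ be the disjoint union of $B_{m_0}$ and $j$ copies of $B_{6\lambda}$, and let $Y$ be its vertex set. Partition $Y$ into cocliques $Y_0,Y_1,Y_2$ whose sizes differ by at most one. In each component $B$ of $F$ choose a coclique $T_B$ of size $\lambda-1$. Put $X=(\Z/s\Z)\times Y$, and call $\{i\}\times Y$ \emph{row} $i$.

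The graph $G_0$ has vertex set $X\cup\{u_i:i\in\Z/s\Z\}$. It consists of a clique on the vertices $u_i$ and, for each $i$ and each component $B$, a copy of $H_{|B|}$ with
\[
\text{bottom }\{i\}\times B\qquad\text{and top }\{u_i\}\cup(\{i+1\}\times T_B).
\]
These pieces are edge-disjoint $\lambda$-graphs. The neighbours of $u_i$ in $X$ form row $i$. So $u_i$ has degree $k$, the clique is $1$-regular, and every triangle through $u_i$ lies in one piece.

A triangle inside $X$ lies in two consecutive rows $i$ and $i+1$. As $F$ is triangle-free and each $T_B$ is a coclique, it consists of an edge in some $\{i\}\times B$ and a vertex of $\{i+1\}\times T_B$. So it also lies in one piece, and $G_0$ is a $\lambda$-graph. The degrees on $X$ are $2\lambda$, $8\lambda$ and $2\lambda+m_0$, with average $3\lambda-1$.

\medskip\noindent\emph{Step 2: the number of edges.}
Apply Lemma \ref{lem:count} to $E=vk/2-|E(G_0)|$; feasibility gives $3\mid\lambda E$. Index the resulting graphs by distinct elements $i\in\Z/s\Z$. Inside two copies of $B_{6\lambda}$ in $F$ choose disjoint cocliques $V_0,\dots,V_4$ of size $s$, and put $b=\lfloor s/100\rfloor$. Place the $h$-th colour class of the $i$-th graph inside $\{i+hb\}\times V_h$.

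These graphs are vertex-disjoint. The colour classes of each are separated in $G_0$, because vertices of $X$ at distance at most $2$ lie in rows at most $2$ apart. So adding them gives a $\lambda$-graph $G_1$. Since $|X|>16s^2$, they cover at most $3|X|/16$ vertices, and their degrees sum to at most $6s^3\leq0.4\lambda|X|$. Thus the degrees of $G_1$ on $X$ have the following properties:
\begin{enumerate}[label=(\alph*)]
\item they take $O(1)$ values, are at most $11\lambda$, and have average at most $3.4\lambda$;
\item at least $(1-\frac13-\frac3{16})|X|>|X|/3$ of them equal $2\lambda$;
\item at most $s(\lambda-1)+3s^2<|X|/4$ of them are not divisible by $2\lambda$.
\end{enumerate}

\noindent\emph{Step 3: raising the degrees.}
Cut $\{1,\dots,s\}$ into $P$ intervals of almost equal length, and split each interval into its even and its odd elements. This partitions $\Z/s\Z$ into $2P$ sets $I$ with $s/(3P)\leq|I|\leq s/P$. Put $a=\lfloor s/3\rfloor$. The $6P$ \emph{segments}
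\[
U_{I,h}=(I+ha)\times Y_h\qquad(h=0,1,2)
\]
partition $X$, and each has between $k\lambda/(10P)$ and $|X|/P$ vertices.

An edge of $G_1$ inside $X$ either is an edge of $F$ within a row, or changes the row by $\pm1,\pm b,\dots,\pm4b$. Hence the segments are cocliques, and vertices of $X$ at distance at most $2$ lie in rows at most $8b$ apart. So $U_{I,0},U_{I,1},U_{I,2}$ are separated. Their sizes differ by at most $|I|\leq\lambda$.

If $k\geq24\lambda$, add on each such triple the graph from Lemma \ref{lem:bulk}, with $\varepsilon=1/(10P)$. Otherwise add nothing. Call the result $G_2$. For $x\in X$ put $d(x)=k-\deg_{G_2}(x)$. In both cases
\begin{equation}\label{eq:kappa}
d(x)=\kappa(x)-\deg_{G_1}(x),\qquad\text{where }17\lambda<\kappa(x)\leq24\lambda\text{ and }\kappa(x)\equiv k\pmod{2\lambda}.
\end{equation}

\noindent\emph{Step 4: completion.}
We check the hypotheses of Proposition \ref{prop:complete} for $G_2$. By (a) and \eqref{eq:kappa}, the function $d$ takes $O(1)$ values. Its level sets within the segments are our zones, so $L=O(P)$. An edge of $G_2$ inside $X$ changes the row by an amount within $s/P$ of one of
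\begin{equation}\label{eq:shifts}
0,\ \pm b,\ \pm2b,\ \pm3b,\ \pm4b,\ \pm a,\ \pm2a,
\end{equation}
and two vertices of $X$ with a common neighbour $u_i$ lie in the same row. Hence each segment is within distance $2$ of $O(1)$ segments, and these have $O(|X|/P)$ vertices. This gives (i).

Condition (ii) follows from (a), (b) and \eqref{eq:kappa}. For (iii), put $m=\res k$. Then $\kappa(x)>m+12\lambda$, so $\kappa(x)\geq m+14\lambda$ by the congruence in \eqref{eq:kappa}. By (a) and (c), the average of $d(x)-3\res{d(x)}$ is at least
\[
m+14\lambda-3.4\lambda-3\Bigl(\frac34m+\frac14\cdot5\lambda\Bigr)=6.85\lambda-1.25m\geq0.6\lambda .
\]
Finally, $\sum d(x)=vk-2|E(G_2)|$, and Step 3 added a multiple of $3\lambda^2$ edges. So (iv) follows from Step 2 and the fact that $\lambda k$ and $\lambda\deg_{G_2}(x)$ are even.

We obtain a $k$-regular $\lambda$-graph $\Gamma$ on $v$ vertices, in which the vertices $u_i$ still form a $1$-regular clique. It remains to show that $\Gamma$ is not strongly regular. Take $x\in\{1\}\times T_B$ for some $B$. For $i\neq1$ the vertices $x$ and $u_i$ are non-adjacent, and their common neighbours are $u_1$ and the neighbours of $x$ in row $i$. For $i=0$ there are more than $3\lambda$ of these. By \eqref{eq:shifts}, at least $s/2$ rows contain no $G_2$-neighbour of $x$. As $d(x)\leq24\lambda$, one of these rows contains at most $48$ neighbours of $x$ in $\Gamma$. For that row $i$, the vertices $x$ and $u_i$ have at most $49<3\lambda$ common neighbours.
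\end{proof}

\section{Discussion of the parameters}\label{sec:par}

\subsection{Almost all feasible parameter sets occur}

The lower bound in Theorem \ref{th:rs} gives a range that does not refer to $\rs$.

\begin{corollary}\label{cor:range}
There is an absolute constant $c>0$ such that every feasible parameter set $(v,k,\lambda;1,s)$ with $17s\leq k\leq s^{c\log s}$ belongs to a strictly Neumaier graph.
\end{corollary}
\begin{proof}
For small $c$ we have $k^2/\rs(k)\leq\exp(O(\sqrt c\log s))\leq\sqrt s$. The hypothesis forces $\log s>1/c$, so we may also assume that $\sqrt s\geq C$. Now apply Theorem \ref{th:main}.
\end{proof}

\begin{corollary}
Among the feasible parameter sets $(v,k,\lambda;1,s)$ with $v\leq V$, the proportion that belong to a strictly Neumaier graph is $1-O(1/\sqrt{\log V})$.
\end{corollary}
\begin{proof}
Every pair $(k,s)$ with $s\geq4$, $k\geq2s-1$ and $6\mid k$ gives a feasible set, so $\Omega(V\log V)$ feasible sets have $v\leq V$. Every feasible set with $v\leq V$ has $s\leq\sqrt V$, so only $O(V)$ of them have $k<17s$. If $k>s^{c\log s}$, then $\log s=O(\sqrt{\log V})$. Each $s$ contributes at most $V/s$ sets, so there are $O(V\sqrt{\log V})$ sets of this kind. Corollary \ref{cor:range} covers the rest.
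\end{proof}

\begin{remark}
For $q>7$, the families in \cite[Section 5.7]{ACDKZ} have $k=p+s-2$ and $s=p/18+O(\sqrt p)$. So $k/s\to19$, and Corollary \ref{cor:range} covers all but finitely many of their parameter sets. It does not cover the families with $q=5$ and $q=7$, where $k/s$ tends to $19/3$ and $41/5$. We leave the range $2s-1\leq k<17s$ open, as well as the constant factor between Theorems \ref{th:non} and \ref{th:main}. The constant $C$ is too large to decide any entry in the tables of small parameters.
\end{remark}

\subsection{The circulant construction for prime $q$}

The vertex sets of the graphs in \cite{ACDKZ} are partitioned by regular cliques, which Theorem \ref{th:main} does not guarantee. So it is still of interest to know for which $q$ that construction works. It requires a prime $p$ and a unit $a$ modulo $pq$ that is a primitive root modulo $p$, such that
\begin{equation}\label{eq:circ}
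a^{(p-1)/2}\equiv-1\pmod{pq}\qquad\text{and}\qquad\lambda:=|S\cap(S+1)|\equiv-2\pmod q,
\end{equation}
where $S\subseteq\Z/pq\Z$ is the set of powers of $a$. The resulting graph is strictly Neumaier if $\lambda+2>q$ \cite[Section 4]{ACDKZ}. The value $q=3$ is impossible \cite[Section 5.1]{ACDKZ}.

\begin{theorem}
For every prime $q\geq5$ there are infinitely many primes $p$ for which such an $a$ exists and the resulting graph is strictly Neumaier.
\end{theorem}
\begin{proof}
Put $n=q-1$ and $\zeta=\exp(2\pi\sqrt{-1}/n)$. For a prime ideal $\mathfrak p\nmid n$ of degree one in $\Q(\zeta)$, let $\chi_{\mathfrak p}$ be the $n$-th power residue character of its residue field, and put
\[
J_{i,j}(\mathfrak p)=\sum_{x\neq0,1}\chi_{\mathfrak p}^i(x)\chi_{\mathfrak p}^j(1-x).
\]
Here $(i,j)$ runs over the $(n-1)(n-2)$ pairs modulo $n$ with $i$, $j$ and $i+j$ non-zero. Recall that $|J_{i,j}(\mathfrak p)|^2$ is the norm of $\mathfrak p$.

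The prime $q$ splits completely in $\Q(\zeta)$; fix a prime ideal $\mathfrak q$ above it. By Weil's theorem \cite{W}, if $\mathfrak p=\gamma\mathfrak q$ with $\gamma\equiv1\pmod{n^2}$, then
\begin{equation}\label{eq:weil}
J_{i,j}(\mathfrak p)=J_{i,j}(\mathfrak q)\prod_{\tau\in\Phi_{i,j}}\tau(\gamma).
\end{equation}
The set $\Phi_{i,j}$ contains exactly one member of each pair of complex conjugate automorphisms of $\Q(\zeta)$, and $\Phi_{-i,-j}$ is its complement.

By weak approximation there is a $\gamma\equiv1\pmod{n^2}$ such that, modulo $\mathfrak q$,
\[
q\gamma\equiv1,\qquad\overline\gamma\equiv3/2,\qquad\tau(\gamma)\equiv1
\]
for all $\tau$ other than the identity and complex conjugation. The fractional ideal $\gamma\mathfrak q$ is prime to $nq$. Its ray class modulo $n^2q$, like every ray class, contains infinitely many prime ideals of degree one. So, keeping these congruences, we may assume that $\mathfrak p=\gamma\mathfrak q$ is such a prime ideal, of arbitrarily large norm $p=q\prod_\tau\tau(\gamma)$. Then $p\equiv3/2\pmod q$, and $p\equiv q\pmod{n^2}$, so $(p-1)/n$ is odd.

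Choose $a$ to be a primitive root modulo both $p$ and $q$, with $\chi_{\mathfrak p}(a)=\chi_{\mathfrak q}(a)=\zeta$. The first condition in \eqref{eq:circ} holds because $(p-1)/n$ is odd. In this situation the formula of \cite[Theorem 5.7]{ACDKZ} reads
\[
n^2\lambda=(p+1)(q-2)+\sum_{i,j}\overline{J_{i,j}(\mathfrak q)}\,J_{i,j}(\mathfrak p).
\]
By \eqref{eq:weil} the term for $(i,j)$ equals $q\prod_{\tau\in\Phi_{i,j}}\tau(\gamma)$. Modulo $\mathfrak q$ this is $1$ if $\Phi_{i,j}$ contains the identity, which happens for half of the pairs, and $0$ otherwise. Since $n\equiv-1\pmod q$, we get
\[
\lambda\equiv\frac52\cdot(-2)+\frac{(n-1)(n-2)}2\equiv-2\pmod q.
\]
Each term of the sum has absolute value $\sqrt{pq}$, so $\lambda+2>q$ once $p$ is large.
\end{proof}

\end{document}
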